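# Beyond the exponent 4/3 in the fractal Elekes–Rónyai problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let f be real analytic and not locally of the form h(a(x)+b(y)), and let A, B be Borel sets of Hausdorff dimension at least α. We prove that f(A,B) has packing and lower box dimension at least (3α−α²)/2. As α→0 this gives the expansion exponent 3/2, the best exponent known for finite sets. The previous fractal exponent was 4/3. We also show that 4/3 is not sharp for Hausdorff dimension when α<1/2.

## 1. Introduction

Let f be real analytic on a connected neighbourhood of [0,1]². Call f *nonspecial* if it is not locally of the form h(a(x)+b(y)). Equivalently [ER, RZ],

$$f_xf_y\neq0\quad\text{and}\quad \partial_x\partial_y\log|f_x/f_y|\neq0 \tag{1}$$

outside the zero set of a nonzero analytic function.

**Previous results.** For nonspecial polynomials and N-element sets, Elekes and Rónyai [ER] proved that |f(A,B)| is superlinear in N. Raz, Sharir and Solymosi [RSS] obtained the exponent 4/3. The record is 3/2, due to Solymosi and Zahl [SZ]. The exponent cannot be taken arbitrarily close to 2 [Po].

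For Borel sets of Hausdorff dimension α∈(0,1), Raz and Zahl [RZ] proved dim_H f(A,B) ≥ α+ε(α). Pham [Ph] gave explicit gains for α>2/3. For f=x(x+y) and dimensions at most 2/3, Demeter and O'Regan [DO] obtained the bound ⅔(dim_H A+dim_H B). The best general bound is due to Li, Pham, Pham and Shen [LPPS]. It is 4α/3 for α≤2/3, max{2α−α², 2α−½} for 2/3≤α≤3/4, and 1 for α≥3/4. They also prove positive measure for α>3/4. I know of no better general bound for packing or box dimension.

**New results.** Let f be nonspecial and let A,B⊂[0,1] be Borel.

**Theorem A.** *If dim_H A, dim_H B ≥ α>0, then the packing dimension and the lower box dimension of f(A,B) are at least (3α−α²)/2.*

**Theorem B.** *For 0<α<1/2 there is c(α)>0, independent of f, such that dim_H A, dim_H B ≥ α implies dim_H f(A,B) ≥ 4α/3+c(α).*

**Theorem C.** *If A and B have positive Hausdorff dimension, then dim_H f(A,B) ≥ min{⅔(dim_H A+dim_H B), 1}.*

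Theorem A improves on 4α/3 for α<1/3. Theorem C improves [LPPS] for 2/3<α<3/4, and extends [DO] to all nonspecial f and all dimensions. The single-scale versions (Propositions 6, 7 and 9) need only a smooth f satisfying (1).

I do not obtain Theorem A for Hausdorff dimension, because its proof tolerates only constant losses in the Frostman condition. The constant c(α) is not explicit, and no bound is claimed to be sharp.

**Method and credit.** As in [RSS], collisions f(x,y)=f(x′,y′) are incidences between points and curves. Section 4 bounds these at a critical scale, using the Furstenberg set theorem and a two-ends reduction (compare [WW]).

Solymosi and Zahl gain by using only the closest collisions. For Theorem A we do this in many windows of scales, in the spirit of local entropy averages [HS]. That fails where collisions occur at every scale. There we use Lemma 3, whose proof adapts Wu's idea [Wu] of comparing two nearby projections through Hochman's inverse theorem; see [OS] for related results.

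For Theorem B, we show that equality in the 4/3 bound forces additive structure. This is incompatible with the cubic term in the normal form of f.

## 2. Conventions and quoted results

Call (f,Q) *curved* if f is smooth near the closed square Q, satisfies (1) there, and Q is small enough for (3) below. An *(α,C)-measure at scale δ* is a probability measure with μ(I)≤C|I|^α for intervals of length |I|≥δ.

Frostman's lemma gives such measures μ,ν on A,B at all scales, for any exponents below the dimensions. The zero set of a nonzero analytic function is μ×ν-null, by Fubini. So we may restrict μ and ν to the sides of a curved square.

Most proofs argue along a sequence δ=2^{-n}→0, with finitely valued random variables. Let [ξ]_j be the dyadic interval of length 2^{-j} containing ξ, and put

$$\xi_t=[\xi]_{\lfloor tn+\sqrt n\rfloor}.$$

This has length δ^{t+o(1)}, and is small even when t=0.

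Unless they are said to be in bits, entropy H, mutual information I and relative entropy D are divided by n and replaced by their limits along a subsequence. Profiles such as t↦H(ξ_t|η) are Lipschitz, so we may assume uniform convergence. "Determines" means "up to δ^{-o(1)} possibilities". An event or subset is *large* if its probability or proportion is δ^{o(1)}. We write g[s,t]=g(t)−g(s). By Jensen's inequality, a law P supported on E satisfies π(E)≥δ^{D(P‖π)+o(1)}.

We say ξ is *uniform given η* if all nonzero conditional probabilities P(ξ|η) equal δ^{H(ξ|η)+o(1)}.

**Lemma 1.** *Given M≤√n pairs (ξ,η), with each ξ taking δ^{-O(1)} values, there is a large event conditional on which each ξ is uniform given its η.*

*Proof.* Discard very small conditional probabilities and pigeonhole the rest dyadically. This gives an event of probability c≥(Cn)^{-M}. Repeatedly delete any atom of an η or a (ξ,η) in which the remaining event has relative probability below c/(4M). At most c/2 is deleted. Conditioning on what remains changes each surviving P(ξ|η) by a factor of at most 4M/c. ∎

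To *uniformize* is to apply this to all the pairs used in an argument, with scale parameters in a grid whose mesh tends slowly to zero. Iterating the lemma partitions the space, up to probability δ, into δ^{-o(1)} uniform pieces.

We say ξ is *λ-Frostman given η* if, with probability 1−o(1), we have P(ξ_t|η)≤δ^{λt−o(1)} for all t∈[0,1]. This survives forgetting part of η. It also survives adjoining η′ with I(ξ_1;η′|η)=0. Both facts hold because the negative part of pointwise mutual information has expectation O(1) bits.

A family in the unit ball of C²[−2,2] is *transversal* if every difference Δ of two members satisfies |Δ″|≤|Δ|+|Δ′|. By Gronwall's inequality this implies the transversality condition of [OPY], with an absolute constant. A *(δ,s,C)-set* is a set with at most a proportion Cr^s of its δ-covering number in each ball of radius r≥δ.

**Theorem F** ([OPY, Theorem 1.11]; [RW] for lines). *Let λ∈(0,1] and τ∈[0,2]. Let a transversal family be a (δ,τ,δ^{-o(1)})-set. Suppose each graph carries a (δ,λ,δ^{-o(1)})-set of at least M dyadic δ-squares in [−1,1]² that meet it. Then the total number of squares is at least Mδ^{-min{τ,(λ+τ)/2,1}+o(1)}.*

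**Theorem H** ([Ho, Theorem 2.7], averaged over components; entropies in bits). *Fix ε>0 and m, and let L be large. Let ξ,ζ be independent, each with values in a unit interval, and suppose H([ξ+ζ]_L)≤H([ξ]_L)+√L. Then all but εL integers j∈[0,L) satisfy*

$$H([\xi]_{j+m}\mid[\xi]_j)\ge(1-\varepsilon)m\quad\text{or}\quad H([\zeta]_{j+m}\mid[\zeta]_j)\le\varepsilon m.$$

By the chain rule, at least H([ζ]_L)−o(L) integers j∈[0,L−m] then have H([ξ]_{j+m}|[ξ]_j)≥m−1.

## 3. Two incidence lemmas

An *incident pair* consists of a random curve ℓ from a transversal family and a random point p=(X,u), with |X|≤1, u∈δℤ and |u−ℓ(X)|≤δ^{1−o(1)}. Put θ=ℓ′(X) and ℓ_t=(ℓ(0)_t,ℓ′(0)_t).

Suppose the pair is uniform, with H(ℓ_t)≥τt and H(X_t|ℓ)≥λt for all t, where λ>0. Choose one curve for each value of ℓ_t, and mark the squares on it above the compatible values of X_t. Theorem F at scale δ^t gives

$$I(p_t;\ell_t)=H(p_t)-H(p_t\mid\ell_t)\ge\min\{\tau,(\lambda+\tau)/2,1\}\,t. \tag{2}$$

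**Lemma 2.** *Let λ₁,λ₂>0. If X is λ₁-Frostman given ℓ and θ is λ₂-Frostman given p, then I(p;ℓ)≥min{λ₁+λ₂,1}.*

*Proof.* After partitioning into uniform pieces, we may assume uniformity. Let κ=inf_{0<t≤1} I(p_t;ℓ_t)/t. Since (p_t,ℓ_t) determines θ_t,

$$H(\ell_t)=I(p_t;\ell_t)+H(\ell_t\mid p_t)\ge(\kappa+\lambda_2)t.$$

Now (2) gives κ≥min{κ+λ₂,(κ+λ₁+λ₂)/2,1}, which implies the claim. ∎

Call U⊂ℝ *(β,m,K)-thin* if it has subsets U^j, 0≤j≤n, with two properties:

- each point of U lies in all but K of them;
- the part of U^j in any interval of length 2^{-j} is covered by O(2^{βm}) intervals of length 2^{-j-m}.

**Lemma 3.** *Fix m and λ>0. Suppose θ is λ-Frostman given p, and u lies in a (β,m,K)-thin set U_X depending only on X. Then*

$$I(X;\ell)\ge(1-\beta)H(X_1\mid\ell)-O(K/n+1/m).$$

*Proof.* We may assume β≤1. Entropies in this proof are in bits.

*Step 1: two nearby slopes.* Put C₀=⌈4/λ⌉. Choose k₀→∞ with k₀=o(n), so that with probability 1−o(1) we have P([θ]_j|p)≤2^{-λj/2} for all k₀≤j≤n. Put k_i=(4C₀)^i k₀. Let J→∞ so slowly that M=k_{J+1} is o(n). Round θ to M binary places and set Z=u−θX. Sums over τ below run over 3M≤τ≤n−M.

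The function

$$G(j)=\frac1n\sum_\tau H([Z]_{\tau+1}\mid[Z]_\tau,[X]_{\tau-j},\theta)$$

is nondecreasing on [0,M] with values in [0,1]. So some k\*∈{k₁,…,k_J} satisfies G(2C₀k\*)−G(k\*/2)≤1/J.

Let θ′ be a conditionally independent copy of θ given p and the first k\* digits of θ. Those digits take O(2^{k\*}) values. Hence

$$P(|\theta-\theta'|\le2^{-C_0k^*})\le O(2^{k^*}2^{-\lambda C_0k^*/2})+o(1)=o(1).$$

Put Θ=(θ,θ′). Define k=k(Θ)∈[k\*,C₀k\*] by 2^{-k-1}<|θ−θ′|≤2^{-k}, taking k=k\* on the exceptional event. Set

$$Z'=u-\theta'X,\qquad c_\tau=([Z]_\tau,[X]_{\tau-k},\Theta).$$

*Step 2: a convolution with no entropy growth.* Fix a large integer L. By the chain rule, conditioning also on θ′ changes each G(j) by O(M/n). Monotonicity in j holds separately for each value of Θ. Summing over L successive digits of Z therefore gives

$$\sum_\tau I([Z]_{\tau+L};[X]_{\tau-k+L}\mid c_\tau)=o(n).$$

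Given c_τ, the variables ξ=2^τZ and ζ=2^τ(θ−θ′)X lie in unit intervals, and ξ+ζ=2^τZ′. By Pinsker's inequality, for all but an o(1) proportion of (τ,c_τ) the two discretized variables above are within o(1) of independent in total variation. So H([ξ+ζ]_L) equals the corresponding entropy of the convolution of their laws, up to O(1).

Given [X]_{τ−k} and Θ, the intervals [Z]_τ and [Z′]_τ determine each other up to O(1) choices. Also θ and θ′ are exchangeable given p. Therefore

$$H([Z']_{\tau+L}\mid c_\tau)=H([Z]_{\tau+L}\mid c_\tau)+O(1).$$

Convolution cannot decrease entropy by more than O(1). By Markov's inequality, Theorem H applies to the laws of ξ and ζ for all but a proportion O(L^{-1/2})+o(1) of (τ,c_τ).

*Step 3: thinness.* For each value c of c_τ,

$$H([\xi]_{j+m}\mid[\xi]_j,X,c)\le\beta m+O(1)+mP(u\notin U_X^{\tau+j}\mid c).$$

At the scales supplied by Theorem H, the same entropy without X is at least m−1. Sum the differences over those scales, divide by m, and then sum over τ. With ε_L→0 as L→∞, we obtain

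$$\frac1L\sum_\tau I([Z]_{\tau+L};X\mid c_\tau)\ge\frac{1-\beta}L\sum_\tau H([X]_{\tau-k+L}\mid c_\tau)-O(K+n/m)-\varepsilon_Ln-o(n).$$

*Step 4: telescoping.* On [X]_{τ−k}, the function X↦ℓ(X)−θX has derivative O(2^{-M}). So (ℓ,[X]_{τ−k},Θ) determines [Z]_{τ+L} up to O(1) choices. The chain rule now gives the following, each up to O(M+n/L):

$$\frac1L\sum_\tau H([X]_{\tau-k+L}\mid c_\tau)\ge H([X]_n\mid\ell),$$

$$\frac1L\sum_\tau H([Z]_{\tau+L}\mid c_\tau)\le\frac1L\sum_\tau I(c_{\tau+L};\ell\mid c_\tau)\le I(p;\ell),$$

$$\frac1L\sum_\tau H([Z]_{\tau+L}\mid c_\tau,X)\ge H(u\mid X).$$

Since I(p;ℓ)−H(u|X)≤I(X;ℓ), the lemma follows on letting n→∞ and then L→∞. ∎

## 4. Collisions at a critical scale

Let (f,Q) be curved. The equation

$$r^{-1}\big(f(x+ru,y+rv)-f(x,y)\big)=0,\qquad1\le|u|\le2,$$

is smooth down to r=0. Solve it as u=F(x;ℓ), where ℓ=(y,v). At r=0 we have F=−(f_y/f_x)v, and the Jacobian of ℓ↦(F,F_x) is

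$$\pm v\,(f_y/f_x)^2\,\partial_x\partial_y\log|f_x/f_y|\neq0.$$

So if Q is small and r≤diam Q, the solutions are covered by boundedly many boxes with the following property. Near each box |F_v|≍1, and Δ=F(·;ℓ)−F(·;ℓ̃) satisfies

$$\|\Delta\|_{C^2}\lesssim|\ell-\tilde\ell|\lesssim|\Delta(x)|+|\Delta'(x)|. \tag{3}$$

The same holds with the roles of p=(x,u) and ℓ=(y,v) exchanged.

Let μ,ν be finitely supported probability measures on the sides of Q. Let δ^{g₁(σ)+o(1)} and δ^{g₂(σ)+o(1)} be the largest masses they give to intervals of length δ^σ.

A *collision of width r and depth w>0* is a random quadruple ω=(x,y,x′,y′) from their supports, with r≤|x−x′|≤2r and |f(x,y)−f(x′,y′)|≤rδ^{w−o(1)}. Put u=(x′−x)/r and v=(y′−y)/r. We always restrict to one box and uniformize. For t≤w set

$$a(t)=H(u_t\mid x),\qquad b(t)=H(v_t\mid y).$$

Define measures π(x,u)=μ(x)P(u|x) and π′(y,v)=ν(y)P(v|y), of mass at most 1. Let N(t) be the left-continuous version of

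$$\lim\log_\delta(\pi\times\pi')\{|u-F(x;\ell)|\le\delta^t\},\qquad\text{with }N(0)=0.$$

This function is nondecreasing and lower semicontinuous. Jensen's inequality gives

$$\begin{aligned}N(t)&\le I(x,u_t;y,v_t)+D(x\|\mu)+D(y\|\nu)\\&=a(t)+b(t)-H(u_t,v_t\mid x,y)+D((x,y)\|\mu\times\nu).\end{aligned} \tag{4}$$

This whole section remains valid if x,y,μ,ν are rounded to scale δ^w after u and v have been defined.

**Proposition 4.** *Let 0<T≤w and N(T)<∞. There are continuous nondecreasing functions e₁,e₂ on [0,T], vanishing at 0, with the following properties. Let σ_i(λ) be a minimizer of e_i(σ)−λσ.*

*(a) N(T)≥a(T)+g₁(σ)−e₁(σ) for σ≤T. In particular, if g₁(σ)≥ασ for all σ, then*

$$N(T)\ge a(T)+\int_0^\alpha\sigma_1(\lambda)\,d\lambda.$$

*(b) If λ₁,λ₂>0 and S=σ₁(λ₁)+σ₂(λ₂)<T, then*

$$N(T)-N(S)\ge\min\{\lambda_1+\lambda_2,1\}(T-S).$$

*(c) If, in addition, the support of u given x is always (β,m,K)-thin, then*

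$$N(T)-N(S)\ge a[S,T]+(1-\beta)\lambda_1(T-S)-O(K/n+1/m).$$

*Parts (a) and (c) also hold with the two sides exchanged.*

*Proof.* Condition π×π′ on incidence at a scale δ^{T−o(1)} that realizes N(T), and uniformize. In this proof (p,ℓ) has the resulting law. Put e₁(σ)=H(x_σ|ℓ) and e₂(σ)=H(y_σ|p). This construction is symmetric in the two sides.

The law of (p,ℓ) is at most δ^{-N(T)−o(1)}π×π′, and (x,ℓ) determines u_T. Hence

$$D((x,\ell)\|\mu\times\pi')\le N(T)-a(T). \tag{5}$$

The left side is at least g₁(σ)−e₁(σ). The convex function λ↦max_σ(λσ−e₁(σ)) vanishes at 0 and has derivative σ₁(λ) almost everywhere. This proves (a).

Write σ=σ₁(λ₁) and σ′=σ₂(λ₂). Let x\* be the left endpoint of x_σ and ρ its length. Define

$$W=\big(x_\sigma,\ y_{\sigma'},\ F(x^*;\ell)_S\big).$$

Two curves with the same W have parameters within O(δ^{σ′}). By (3), they differ by O(δ^S) on x_σ.

Resample x and ℓ independently given W. Each level set of W is a product set, so this lowers the relative entropy in (5) by exactly I(x;ℓ|W). For each resampled pair, F(x;ℓ) is within δ^{S−o(1)} of the support of π(·|x). By uniformity, a δ^{S−o(1)}-neighbourhood of it has π(·|x)-mass at least δ^{a(S)+o(1)}. Jensen's inequality therefore gives

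$$N(T)-N(S)\ge a[S,T]+I(x;\ell\mid W). \tag{6}$$

Now fix W and a curve ℓ₀ compatible with it. Rescale by

$$X=(x-x^*)/\rho,\qquad u^*=\delta^{-S}(u-F(x;\ell_0)),$$

and round u\* to scale δ^{T−S}. By (3), and since ρ→0, the rescaled curves form a transversal family. We obtain an incident pair at scale δ^{T−S}.

By uniformity and the choice of σ, the variable X is λ₁-Frostman given (ℓ,W). Next, (p,y_{σ′}) determines W. By (3), p, W and the rescaled slope to accuracy δ^t determine y_{σ′+t}, for t≤T−S. So the slope is λ₂-Frostman given (p,W).

Lemma 2 now gives

$$\min\{\lambda_1+\lambda_2,1\}(T-S)\le I(x,u_T;\ell\mid W)\le I(x;\ell\mid W)+a[S,T].$$

The last step holds because (x,W) determines u_S, and π(·|x) is uniform. With (6) this proves (b). Lemma 3 and (6) give (c). ∎

Call T *κ-critical* if N[S,T]≤κ(T−S) for all S≤T. Any minimizer of N(t)−κt on [0,w] is κ-critical.

**Corollary 5.** *Suppose g₁(σ)≥ασ, g₂(σ)≥βσ, max{α,β}≤κ≤α+β and κ<1. If T is κ-critical, then*

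$$2N(T)\ge a(T)+b(T)+(\alpha+\beta-\kappa)T. \tag{7}$$

*If κ>max{α,β} and equality holds, then g₁(T)=αT and g₂(T)=βT.*

*Proof.* By (b), σ₁(λ₁)+σ₂(λ₂)≥T whenever λ₁,λ₂>0 and λ₁+λ₂>κ. The σ_i are monotone, so

$$\int_0^\alpha\sigma_1+\int_0^\beta\sigma_2\ge\int_{\kappa-\beta}^\alpha\big(\sigma_1(\lambda)+\sigma_2(\kappa-\lambda)\big)d\lambda\ge(\alpha+\beta-\kappa)T.$$

Now (a) gives (7).

Equality forces σ₂=0 on (0,κ−α), and hence σ₁(λ)=T for all λ>α. Thus T minimizes e₁(σ)−ασ. Using (a) at σ=T then adds g₁(T)−αT to the right side of (7), so this quantity vanishes. The argument for g₂ is the same. ∎

## 5. The energy estimate and Theorem C

**Proposition 6.** *Let (f,Q) be curved and κ=⅔(α+β), with max{α,β}≤κ<1. Let μ and ν be (α,δ^{-o(1)})- and (β,δ^{-o(1)})-measures at scale δ. For 0≤s≤1,*

$$(\mu\times\nu)^2\{|x-x'|\le\delta^s,\ |f(x,y)-f(x',y')|\le\delta\}\le\delta^{(\alpha+\beta)s+\kappa(1-s)-o(1)}.$$

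*Proof.* The exponent increases with s, so it suffices to treat one dyadic width r=δ^{s+o(1)}. The case s=1 is immediate. Otherwise, discretize, condition on the set in question and uniformize. This gives a collision ω of depth w=1−s. It suffices to bound 𝒟=D(ω‖(μ×ν)²) from below, and we may assume it is finite.

Write the mean relative entropy of x′ given x, with respect to μ, as αs+d₁. Define βs+d₂ likewise. Then d₁,d₂≥0, and

$$\mathcal D=(\alpha+\beta)s+d_1+d_2+I(x,x';y,y')+D(x\|\mu)+D(y\|\nu).$$

Use Section 4 with x,y rounded to scale δ^w. The Frostman conditions give a(t)≥H(x′_{s+t}|x)≥αt−d₁ and b(t)≥βt−d₂. Let T minimize N(t)−κt on [0,w]. By (4) and (7),

$$\begin{aligned}\mathcal D-(\alpha+\beta)s-\kappa w&\ge d_1+d_2+N(w)-\kappa w\\&\ge d_1+d_2+N(T)-\kappa T\\&\ge d_1+d_2+\tfrac12\big(a(T)+b(T)-(\alpha+\beta)T\big)\\&\ge\tfrac12(d_1+d_2)\ge0.\qquad∎\end{aligned}$$

**The equality case.** If the left side is zero, then d₁=d₂=0 and w is itself a minimizer. Taking T=w gives

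$$d_1=d_2=0,\qquad H(u_w\mid x_w)=\alpha w,\qquad H(v_w\mid y_w)=\beta w. \tag{8}$$

*Proof of Theorem C.* If one dimension is more than twice the other, fix a suitable point of the smaller set. The image then has at least the larger dimension, which suffices. Otherwise take α,β proportional to, and smaller than, the two dimensions, with κ<1. Proposition 6 with s=0 shows that the image of μ×ν under f has finite t-energy for every t<κ. ∎

## 6. Proof of Theorem A

**Proposition 7.** *Let (f,Q) be curved, 0<α<1, C≥1 and τ>0, and let R be large. If μ,ν are (α,C)-measures at scale 2^{-R} and (μ×ν)(G)≥1/C, then f(G) meets at least 2^{((3α−α²)/2−τ)R} dyadic intervals of length 2^{-R}.*

This gives the lower box bound in Theorem A. It also gives the packing bound, since in any countable closed cover of f(A,B) some member has a preimage of positive measure.

We may assume Q lies in a unit dyadic square. Round μ and ν to scale 2^{-R}, let (x,y) have law μ×ν, and put z=[f(x,y)]_R. For integers j define the following random variables, in bits:

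$$h_1(j)=-\log\mu([x]_j),\qquad h_2(j)=-\log\nu([y]_j),\qquad h=h_1+h_2,$$

$$\varphi(j)=-\log P([x]_j,[y]_j\mid z),\qquad\psi=h-\varphi.$$

Then ψ(R)=−log P(z) and h(j)≥2αj−O(1) for j≤R. The one-step increments of h₁,h₂,φ are nonnegative and have bounded second moments. By Cauchy–Schwarz:

(∗) *Their sum over a random set of steps of expected size at most ηR has expectation O(√η R).*

Fix a small ε>0 and an integer m≥1/ε. A window [s,t] of length n=t−s is called:

- *branching* if φ[s,j]≥ε(j−s) for all j∈[s,t];
- *steady* if, for i=1,2, we have h_i[j,j+m]/m≤h_i[s,t]/n+ε for all but εn integers j∈[s,t−m].

**Lemma 8.** *There are η>0 and n₀, independent of R,μ,ν, such that each window of length n≥n₀ satisfies the following with probability at least 1−2^{-ηn}.*

*(i) If it is branching, then h[s,t]≥(α−ε)n.*

*(ii) If it is branching and steady, then, with C₁ absolute,*

$$\psi[s,t]\ge\Big(1-\frac\alpha2\Big)\frac{h[s,t]}2+\frac\alpha2n-C_1\sqrt\varepsilon\,n. \tag{9}$$

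*Proof.* Otherwise, along a sequence δ=2^{-n}→0, one of the statements fails on a large event E. By pigeonholing we may assume that on E the increments of h₁,h₂,φ over the window are (β₁+o(1))n, (β₂+o(1))n and (φ₀+o(1))n. Since E is large, β_i≤1.

Take a conditionally independent copy (x′,y′) given (z,[x]_s,[y]_s). Both copies lie in E with probability at least P(E)². By branching, the probability that the second lies in E and within 2^{-s-k} of the first is O(2^{-εk}). Choose k=o(n) to make this negligible compared with P(E)².

Conditioning on a large event now gives a collision of depth 1 and dyadic width 2^{-s}δ^{o(1)}, with both points in E. It has D((x,y)‖μ×ν)=0, a(1)≤β₁, b(1)≤β₂ and H(u₁,v₁|x,y)≥φ₀. So (4) gives

$$N(t)\le a(t)+b(t),\qquad N(1)\le a(1)+b(1)-\varphi_0, \tag{10}$$

where t now denotes a normalized scale in [0,1].

(i) Let T minimize N(t)−αt. By (7) with κ=α, and (10), we have 2N(T)≥N(T)+αT. Hence

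$$\beta_1+\beta_2\ge N(1)\ge N(T)+\alpha(1-T)\ge\alpha,$$

a contradiction.

(ii) Steadiness makes the support of u given x a (β₁+2ε,m,2εn)-thin set. Indeed, a dyadic interval has at most 2^{βm} descendants at depth m of relative mass at least 2^{-βm}. The same holds for v. Summing entropy over blocks of m digits gives

$$a[S,T]\le\beta_1(T-S)+O(\varepsilon),\qquad b[S,T]\le\beta_2(T-S)+O(\varepsilon). \tag{11}$$

Put β̄=(β₁+β₂)/2, and define

$$\tilde N(t)=N(t)+2\bar\beta t-a(t)-b(t),\qquad\kappa_0=1-(1-\alpha/2)(1-\bar\beta).$$

Let T minimize Ñ(t)−(κ₀−√ε)t. Take λ₁,λ₂>0 with λ₁+λ₂=α. By the AM–GM inequality,

$$\max_i\big(\beta_i+(1-\beta_i)\lambda_i\big)=1-\min_i(1-\beta_i)(1-\lambda_i)\ge\kappa_0.$$

If S=σ₁(λ₁)+σ₂(λ₂)<T, then Proposition 4(c) and (11) give

$$(\kappa_0-\sqrt\varepsilon)(T-S)\ge\tilde N[S,T]\ge\kappa_0(T-S)-O(\varepsilon).$$

So in all cases S≥T−O(√ε). Integrate this over λ₁, and use Proposition 4(a) and (11):

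$$2\tilde N(T)\ge(2\bar\beta+\alpha)T-O(\sqrt\varepsilon)\ge2\kappa_0T-O(\sqrt\varepsilon).$$

By the choice of T, it follows that Ñ(1)≥κ₀−O(√ε). But Ñ(1)≤β₁+β₂−φ₀ by (10). So (9) holds on E if C₁ is large, a contradiction. ∎

*Proof of Proposition 7.*

*Step 1: parameters.* Start with m₁=⌈1/ε⌉. Given m_i, apply Lemma 8 with m=m_i. Choose n_i≥max{n₀,ε^{-8}m_i} with Σ_{n≥n_i} n2^{-ηn}≤ε². Then choose m_{i+1}≥ε^{-6}n_i.

Let ι be the sequence of one-step increments of h₁ or h₂, extended by zero. Let A_mι(j) be its average over [j,j+m). For m<m′, the Fourier multiplier of A_m−A_{m′} at ξ∈[−½,½] is O(min{1, m′|ξ|, 1/(m|ξ|)}). By Plancherel's theorem,

$$\sum_i\mathbb E\|A_{m_i}\iota-A_{m_{i+1}}\iota\|_2^2=O(R).$$

So we can fix i≤⌈ε^{-8}⌉ such that, for both choices of ι,

$$\mathbb E\sum_{0\le j<R}|A_{m_i}\iota(j)-A_{m_{i+1}}\iota(j)|=O(\varepsilon^4R). \tag{12}$$

Take m=m_i. All these parameters are bounded independently of R.

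*Step 2: the windows.* Start at t=R. Take the largest s≤t−n_i for which [s,t] is branching, and repeat from s. Stop at a point t₀ for which there is no such s≥0. Call a chosen window *long* if its length exceeds ε^{-2}n_i, and *short* otherwise.

The chosen windows violating Lemma 8 have expected total length at most ε²R. This follows by summing over all possible windows.

*Step 3: short windows.* We claim that

$$\mathbb E\sum_{\text{short }[s,t]}\ \sum_{s\le j<t}\Big|A_m\iota(j)-\frac1{t-s}\sum_{s\le k<t}\iota(k)\Big|=O(\varepsilon^4R).$$

First, replace the mean of ι on each window by the mean of A_mι. The error involves only the O(mR/n_i)=O(ε⁸R) steps near endpoints, so (∗) bounds it. Next, replace A_m by A_{m_{i+1}}, using (12). Finally, A_{m_{i+1}}ι has expected total variation O(R/m_{i+1}), and short windows have length at most ε⁴m_{i+1}. This proves the claim.

A window of length n that is not steady contributes at least ε²n to one of the two sums. So the short windows that are not steady have expected total length O(ε²R). All other short windows satisfy (9), unless they violate Lemma 8.

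*Step 4: long windows.* Let s′ minimize φ(j)−εj on [s+1,t]. Then [s′,t] is branching, so s′>t−n_i by the maximality of s. Hence

$$\varphi[s,t]\le\varepsilon(t-s)+\varphi[s,s+1]+\varphi[t-n_i,t].$$

Over all long windows, the last two terms involve O(ε²R) steps. By (∗), the total increment of φ on long windows has expectation O(εR). On a long window obeying Lemma 8(i),

$$\psi[s,t]=h[s,t]-\varphi[s,t]\ge\tfrac12h[s,t]+\tfrac12(\alpha-\varepsilon)(t-s)-\varphi[s,t].$$

This is (9), up to the error φ[s,t].

The same argument bounds the expectation of φ(t₀) by O(εR). Since h(t₀)≥2αt₀−O(1), the initial segment also satisfies (9) up to an acceptable error.

*Step 5: summation.* Add these estimates, using (∗) on the exceptional windows:

$$\psi(R)\ge\Big(1-\frac\alpha2\Big)\frac{h(R)}2+\frac\alpha2R-\mathcal E\ge\frac{3\alpha-\alpha^2}2R-\mathcal E-O(1),$$

where 𝓔≥0 has expectation O(√ε R). Choose ε small in terms of C and τ. With probability at least 1−1/(2C) we then have P(z)≤2^{-((3α−α²)/2−τ/2)R}. This event contains half the measure of G, and the proposition follows. ∎

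## 7. Proof of Theorem B

**Proposition 9.** *For 0<α<1/2 there is c>0 with the following property. Let (f,Q) be curved and δ sufficiently small. If μ,ν are (α,δ^{-c})-measures at scale δ and (μ×ν)(G)≥δ^c, then f(G) has δ-covering number at least δ^{-4α/3−c}.*

To deduce Theorem B, take Frostman measures of exponent α−c/2. In any fine dyadic cover of f(A,B), the intervals of some length 2^{-n} have a preimage of measure at least n^{-2}. Apply the proposition to that preimage.

Suppose the proposition fails along a sequence with c→0. The function f may vary, but δ is chosen after f. So we may assume that all constants depending on f are at most log n. They are then absorbed in the δ^{o(1)} factors, and Theorem F is still used only with absolute transversality constants.

Passing to large uniform pieces, we may assume that μ and ν are uniform at all scales. Let (x,y) have the law of μ×ν conditioned on G, and uniformize. Put z=f(x,y)₁, and define

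$$h(t)=H(x_t,y_t)=g_1(t)+g_2(t),\qquad\varphi(t)=H(x_t,y_t\mid z),\qquad\psi=h-\varphi.$$

Then h(t)≥2αt and ψ(1)≤4α/3. Given z, each of x_t and y_t determines the other. Hence φ′≤h′/2 almost everywhere.

### Step 1: reduction to linear profiles

Let Σ be the support of dφ. It is nonempty, since φ(1)>0. The points s with φ(s′)>φ(s) for all s′>s are dense in Σ.

At such a point, take two conditionally independent copies given (z,x_s,y_s). This yields a collision of width δ^{s+o(1)}. Since μ and ν are uniform, d(t)=h[s,s+t]−a(t)−b(t) is nondecreasing. By (4), the function Ñ=N+d satisfies

$$\tilde N(t)\le\psi[s,s+t]\le h[s,s+t].$$

Let κ∈[α,2α], and let T minimize Ñ(t)−κt on [0,w]. Then T is κ-critical for N. By (7),

$$\tilde N(w)\ge\tilde N(T)+\kappa(w-T),\qquad2\tilde N(T)\ge h[s,s+T]+d(T)+(2\alpha-\kappa)T. \tag{13}$$

Taking κ=α gives ψ[s,s+w]≥αw. For general κ we get

$$\psi[s,s+w]\ge\kappa w+\tfrac12\min_{T\le w}\big(h[s,s+T]-(3\kappa-2\alpha)T\big).$$

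By continuity, both bounds hold for every s∈Σ.

Put Λ(t)=3ψ(t)−h(t)−2αt. Then Λ′≥0 almost everywhere on Σ:

- if h′≤α, use ψ′≥α;
- if h′≥4α, use ψ′≥h′/2;
- otherwise, use the last display with κ=(2α+h′)/3.

On a gap of Σ with endpoints s∈Σ and t, we have ψ[s,t]=h[s,t]≥α(t−s), so Λ[s,t]≥0. At s₀=min Σ we have Λ(s₀)≥2αs₀. Since Λ(1)≤0, all these contributions vanish. So Σ accumulates at 0, Λ=0 on Σ, and Λ′=0 almost everywhere on Σ.

Choose ρ→0 in Σ, with ρ>0. Choose also a point s of differentiability with φ′(s)>0 and Λ′(s)=0. Then κ=ψ′(s) lies in (α,2α].

View the collision at s with δ^ρ in place of δ, along a diagonal sequence. In this limit h[s,s+t] becomes (3κ−2α)t, and ψ[s,s+t] becomes κt. By (13), Ñ(t)=κt for all t≤1. So T=1 is critical, d(1)=0, and equality holds in (7). Corollary 5 gives h(ρ)/ρ→2α. Since Λ(ρ)=0,

$$H(f(x,y)_\rho)\le\psi(\rho)=(4\alpha/3+o(1))\rho.$$

Now replace δ by δ^{ρ/4}, again along a diagonal sequence, and round to scale δ⁴. From here on put

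$$\lambda=2\alpha/3,\qquad\kappa=2\lambda,\qquad z=f(x,y)_4,$$

and redefine φ using this z. The measures μ,ν are uniform with profile αt on [0,4]. The pair (x,y) has density at most δ^{-o(1)} with respect to μ×ν, and H(z)≤4κ.

### Step 2: an extremal collision

Consider any random quadruple ω from the supports with |x−x′|≤δ^{s−o(1)} and |f(x,y)−f(x′,y′)|≤δ^{t−o(1)}. Proposition 6 gives

$$H(\omega_t)\le2\alpha t+\lambda(t-s). \tag{14}$$

Apply this to conditionally independent copies. Any pair from the supports with H(x_t,y_t)=2αt then satisfies

$$H(x_t,y_t\mid f(x,y)_t,x_s,y_s)\le\lambda(t-s). \tag{15}$$

Thus φ[s,t]≤λ(t−s). Since φ(4)≥8α−4κ=4λ, we get φ(t)=λt.

Uniformize, and let ω consist of two conditionally independent copies given z and the *cell* (x₁,y₁). For 1≤t≤4, every value of ω_t has probability at most δ^{2αt+λ(t−1)−o(1)}. Hence

$$H(\omega_t)=2\alpha t+\lambda(t-1), \tag{16}$$

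and this persists under conditioning on any large event. By (14), the width is δ^{1+o(1)}. Therefore (8) applies to ω₂ and ω₄, with depths w=1 and w=3, after any such conditioning.

### Step 3: additive structure

An *approximate group* here is a symmetric union Γ of δ-intervals such that Γ+Γ is covered by δ^{-o(1)} translates of Γ. We write |Γ| for the δ-covering number. A sum of boundedly many approximate groups is again one. We use the Balog–Szemerédi–Gowers theorem and Ruzsa calculus [TV, Chapter 2].

For w∈{1,3}, (8) gives H(x′_w|x_w)=α(w−1), and

$$H(x_{w+1},x'_{w+1}\mid x_w,x'_w)=2\alpha,\qquad H((x'-x)_{w+1}\mid x_w,x'_w)\le\alpha.$$

In each interval x₁, fix one value of x′_w. It occurs together with a large set of the values x_w in that interval. For each of them, rescale by δ^{-w} the supports of x in x_w and of x′ in x′_w. Both have size δ^{-α+o(1)}. By Balog–Szemerédi–Gowers, they have large subsets E(x_w) and E′(x_w) with |E(x_w)−E′(x_w)|≤δ^{-α−o(1)}.

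By Cauchy–Schwarz, one of the sets E′(x_w), say E′, has large intersection with a large proportion of the others. By Ruzsa covering, each corresponding E(x_w) is covered by δ^{-o(1)} translates of the approximate group E′−E′.

So we may condition on a large event and assume the following. *The number δ^{-w}x lies in a translate, depending on x_w, of an approximate group of size δ^{-α+o(1)} that depends only on the cell and on w.* Repeat this for all four coordinates and both values of w, uniformizing each time.

### Step 4: the cubic term

At the centre (x⁰,y⁰) of the cell, use f(x,y⁰)−f(x⁰,y⁰) and f(x⁰,y)−f(x⁰,y⁰) as coordinates, and subtract f(x⁰,y⁰) from f. Applying one cubic change of variable to both inputs and to the output removes the quadratic term and the symmetric cubic term. In these coordinates,

$$f(x,y)=x+y+k\,xy(x-y)+O(|(x,y)|^4).$$

At the origin, ∂_x∂_y log(f_x/f_y)=4k, so k≠0 by (1). On the cell, the coordinate changes have derivatives that are constant up to O(δ). So the conclusion of Step 3 persists, with the groups dilated.

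Let Γ be the sum of the four groups Γ_i for w=3. By (16), given ω₃ there are δ^{-(4α−κ)+o(1)} values of ω₄. These are points of a translate of ΠΓ_i on which the form x+y−x′−y′ is constant to the relevant accuracy. Hence

$$|\Gamma|\le\delta^{4\alpha-\kappa-o(1)}\prod_i|\Gamma_i+\Gamma_i|\le\delta^{-2\lambda-o(1)}. \tag{17}$$

Put P=(x₃,y′₃) and L=(x′₃,y₃). Let Y consist of the cell and (x−y′)₃. Since x−y′=x′−y+O(δ³), each of P and L determines Y.

Given Y, form the three conditionally independent couplings (P,L), (P,P̃) and (L,L̃). Each satisfies the hypotheses of (14) with (s,t)=(1,3). The entropy of the first is at least H(ω₃), and is the average of the entropies of the other two. By (16), all three equal 6α+2λ. In particular I(P;L|Y)=0.

Two copies of P that are conditionally independent given (Y,x_{1+t}) have joint entropy 6α+2λ−H(x_{1+t}|Y). So (14) gives H(x_{1+t}|Y)≥λt, and likewise for x′. Thus X=x/δ and X′=x′/δ are λ-Frostman given Y.

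Let Γ′ and Γ″ be the groups for x and y′ with w=1. Apply (15), with (s,t)=(1,2), to x and y′ resampled independently in the cell. It gives |Γ′+Γ″|≥δ^{-κ+o(1)} for all but an o(1) proportion of cells. Given Y, the support V of X lies in a translate of Γ′ and in a translate of Γ″. So V+V lies in translates of both Γ′+Γ′ and Γ″+Γ″. The count used for (17) gives

$$|V+V|\le\delta^{-2\alpha-o(1)}/|\Gamma'+\Gamma''|\le\delta^{-\lambda-o(1)}. \tag{18}$$

Finally, put d=(x−y′)/δ. Expanding the collision equation gives

$$\frac{(x'-y)-(x-y')}{k\delta^3}=2XX'(X-X')-d(X^2-X'^2)-d^2(X-X')+O(\delta^{1-o(1)}).$$

Fix a typical value of Y. After dilating and slightly thickening Γ, there are functions q,q′ such that

$$X^2X'-XX'^2\in q(P)+q'(L)+\Gamma. \tag{19}$$

Since I(P;L|Y)=0, this holds on a large event when P and L are sampled independently.

### Step 5: the contradiction

Below we enlarge Γ to bounded sumsets of itself, which preserves (17).

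By Cauchy–Schwarz, a large set of pairs (L,L̃) has a large set of common neighbours P in (19). The corresponding values of X form a large subset of V. By (18), this subset contains δ^{-3λ+o(1)} quadruples of the form X, X+ξ₁, X+ξ₂, X+ξ₁+ξ₂, at scale δ. In the alternating sum of the eight relations (19), the terms q and q′ cancel. What remains is

$$2\xi_1\xi_2(X'-\tilde X')\in\Gamma.$$

Fix X and L̃ by pigeonholing. We obtain independent λ-Frostman variables ξ₁,ξ₂,ξ₃ with ξ₁ξ₂ξ₃∈Γ on a large event. Their Frostman bounds hold everywhere, by uniformity.

Let ξ̃₁,ξ̃₂ be independent copies of ξ₁,ξ₂, and put θ=ξ₁ξ₂+ξ̃₁ξ̃₂. By Cauchy–Schwarz again, θξ₃∈Γ on a large event. Fix a suitable ξ̃₂ with |ξ̃₂|≥δ^{o(1)}, condition on this event and uniformize.

The point (ξ₁,θ) lies on the line with slope ξ₂ and intercept ξ̃₁ξ̃₂. This line has entropy at least 2λt at scale δ^t, and has zero mutual information with ξ₁. By (2), H(θ_t)≥3λt/2. So θ is (3λ/2)-Frostman. Also I(θ;ξ₃)=0.

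Let γ be independent and uniform on Γ∩δℤ. Consider the point p=(ξ₃,θξ₃+γ) and the line ℓ with slope θ and intercept γ. Since Γ is an approximate group, θξ₃+γ has the same entropy as γ at scale δ. Hence I(θ;p)=0, and by (17),

$$I(p;\ell)\le H(\gamma)\le2\lambda.$$

On the other hand, ξ₃ is λ-Frostman given ℓ, and θ is (3λ/2)-Frostman given p. Lemma 2 gives I(p;ℓ)≥min{5λ/2,1}>2λ. This contradiction proves Proposition 9 and Theorem B. ∎
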